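\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\uvsln}{U_v(\sll_n)}
\newcommand{\ad}{\triangleleft}
\newcommand{\sm}{\setminus}
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}

\title{Mirabolic quantum $\mathfrak{sl}_n$ as a product of matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

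\begin{document}

\begin{abstract}
We give a short proof of the theorem of Goyal and Rosso that the finite dimensional representations of the mirabolic quantum group $MU(n)$ are semisimple, and that the simple ones are the tensor products of simple $U_v(\mathfrak{sl}_n)$-modules with quantum exterior powers. We deduce it from an isomorphism between $MU(n)$ and a product of $n+1$ matrix algebras over $U_v(\mathfrak{sl}_n)$. The main step is to bound the dimension of the subalgebra that the mirabolic idempotent generates under the adjoint action.
\end{abstract}

\maketitle

\section{Introduction}

Beilinson, Lusztig and MacPherson \cite{BLM} realized the quantum Schur algebras, and through them quantum $\mathfrak{gl}_n$, by convolution on pairs of partial flags over a finite field. Adding a vector to the pair of flags leads to the `mirabolic' version of this construction, which is due to Rosso \cite{R}. The resulting algebra $MU(n)$ is generated by $\uvsln$ and one idempotent $\ell$. Rosso found a PBW basis of $MU(2)$ and determined its finite dimensional representations. Generators and relations for arbitrary $n$ were given by Fan, Zhang and Ma \cite{FZM}.

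Starting from that presentation, Goyal and Rosso \cite[Theorems 5.1 and 5.3]{GR} proved that every finite dimensional $MU(n)$-module is semisimple, and that the simple ones of type $\mathbf 1$ are the modules $L_{\lambda,r}=L_\lambda\otimes W_r$. Here $L_\lambda$ is a simple $\uvsln$-module and $W_r$, for $0\leq r\leq n$, is a quantum exterior power of the vector representation. This theorem underlies their description of mirabolic Schur-Weyl duality \cite{GR2}, and its rank one case is used in \cite{CC} to present mirabolic Schur algebras.

The proof in \cite{GR}, which is the only one we know of for general $n$, develops a highest weight theory for $MU(n)$. It shows that each $L_{\lambda,r}$ is cyclic and then simple, and studies an invariant called depth. It next identifies two kinds of Verma module, by building an inverse map recursively and checking its equivariance in a long case analysis. Finally, it finds their finite dimensional quotients and splits extensions.

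In this paper we replace all of these steps by one dimension count, which shows that
\[
MU(n)\simeq\prod_{r=0}^n\Mat_{\binom nr}\bigl(\uvsln\bigr).
\]
Simplicity, classification and semisimplicity are then inherited from $\uvsln$ all at once. The argument is arranged as follows.
\begin{itemize}
\item In Section~\ref{sec:setup}, we rewrite the relations of $MU(n)$ in terms of the adjoint action of $\uvsln$, and recall the modules of \cite{GR}.
\item In Section~\ref{sec:structure}, we prove the isomorphism above (Theorem~\ref{thm:iso}). The adjoint translates of $\ell$ generate a subalgebra $C$ with $MU(n)=\uvsln\, C$. An associated graded algebra of $C$ has $n^2$ generators $x_{ij}$ whose products are alternating, up to nonzero scalars, in the row indices and in the column indices separately. This gives $\dim C\leq\sum_r\binom nr^2$, which is the bound we need.
\item In Section~\ref{sec:class}, we read off the theorem of Goyal and Rosso (Theorem~\ref{thm:main}). We also recover their theorem on Verma modules, now as a consequence (Proposition~\ref{prop:verma}).
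\end{itemize}

No result about $MU(n)$ is assumed. From the literature we use only the Hopf structure of $\uvsln$, its action on the exterior powers, and the textbook Theorem~\ref{thm:classical}. The map $\rho$ and the action of $\ell$ on $W_r$, from which our isomorphism is built, were found in \cite{GR}. Two general devices are also borrowed. One is the untwisting of a smash product by an inner action; see \cite[Proposition 5.12]{DVZ} and \cite{F}. The other is passing to a graded algebra in which raising and lowering operators commute, as in \cite{DK}. A Morita equivalence of the same shape as ours, between $q$-rook monoid algebras and sums of Hecke algebras, was proved by Paget \cite{P}.

\subsection{Future Directions}
The isomorphism suggests two problems that we do not pursue here.
\begin{itemize}
\item Theorem~\ref{thm:iso} remains true at roots of unity with $v^4\neq1$ (Remark~\ref{rem:roots}). One can ask for a version with divided powers, and for its relation to the canonical basis of \cite{FMZ}.
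\item An ideal of $MU(n)$ amounts to $n+1$ ideals of $\uvsln$. This may help to extend the presentation in \cite{CC} to all $n$.
\end{itemize}

\section{The mirabolic quantum group and the adjoint action}\label{sec:setup}

\subsection{Background and Notation}
Fix $n\geq2$, let $K=\CC(v)$, and let $(a_{ij})$ be the Cartan matrix of type $A_{n-1}$. We write $[j]=\{1,\dots,j\}$, with $[0]=\emptyset$.

The $K$-algebra $U=\uvsln$ has generators $e_i,f_i,k_i^{\pm1}$ for $1\leq i\leq n-1$. The $k_i$ are invertible and commute, and
\begin{equation}\label{eq:U}
k_ie_jk_i^{-1}=v^{a_{ij}}e_j,\qquad k_if_jk_i^{-1}=v^{-a_{ij}}f_j,\qquad e_if_j-f_je_i=\delta_{ij}\frac{k_i-k_i^{-1}}{v-v^{-1}}.
\end{equation}
In addition the $e_i$, and likewise the $f_i$, satisfy the Serre relations
\begin{equation}\label{eq:serre}
e_ie_j=e_je_i\quad(|i-j|>1),\qquad (v+v^{-1})e_ie_je_i=e_i^2e_j+e_je_i^2\quad(|i-j|=1).
\end{equation}
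We use the Hopf structure on $U$ with comultiplication and antipode
\begin{gather*}
\Delta(e_i)=1\otimes e_i+e_i\otimes k_i,\qquad\Delta(f_i)=k_i^{-1}\otimes f_i+f_i\otimes1,\qquad\Delta(k_i)=k_i\otimes k_i,\\
S(e_i)=-e_ik_i^{-1},\qquad S(f_i)=-k_if_i,\qquad S(k_i)=k_i^{-1},
\end{gather*}
and we write $\Delta(h)=h_{(1)}\otimes h_{(2)}$, omitting the summation sign.

A vector has \emph{weight} $\lambda\in\ZZ^n/\ZZ(1,\dots,1)$ if each $k_i$ acts on it by $v^{\lambda_i-\lambda_{i+1}}$. A module spanned by weight vectors is of \emph{type} $\mathbf 1$. We call $\lambda$ \emph{dominant} if $\lambda_1\geq\dots\geq\lambda_n$, and put $\omega_r=(1^r0^{n-r})$.

\begin{theorem}[{\cite[Theorems 5.10 and 5.17]{J}}]\label{thm:classical}
Every finite dimensional $U$-module is semisimple. The simple highest weight modules $L_\lambda$, for $\lambda$ dominant, form a complete list without repetitions of the finite dimensional simple $U$-modules of type $\mathbf 1$.
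\end{theorem}

\begin{definition}
The \emph{mirabolic quantum group} $MU(n)$ is obtained from $U$ by adjoining a generator $\ell$ with the relations
\begin{gather}
\ell^2=\ell,\qquad \ell e_1\ell=\ell e_1,\qquad \ell f_1\ell=f_1\ell,\label{eq:m1}\\
k_i\ell=\ell k_i\quad(i\geq1),\qquad e_i\ell=\ell e_i,\quad f_i\ell=\ell f_i\quad(i\geq2),\label{eq:m2}\\
(v+v^{-1})e_1\ell e_1=v^{-1}e_1^2\ell+v\ell e_1^2,\qquad (v+v^{-1})f_1\ell f_1=v^{-1}\ell f_1^2+vf_1^2\ell.\label{eq:m3}
\end{gather}
\end{definition}

\subsection{The adjoint action}
Let $A$ be an algebra equipped with an algebra map $U\to A$, which we suppress from the notation. The formula $a\ad h=S(h_{(1)})\,a\,h_{(2)}$ defines a right action of $U$ on $A$. On generators,
\begin{equation}\label{eq:ad}
a\ad k_i=k_i^{-1}ak_i,\qquad a\ad e_i=ae_i-e_ik_i^{-1}ak_i,\qquad a\ad f_i=k_i(af_i-f_ia).
\end{equation}
Algebra maps that respect the maps from $U$ commute with $\ad$. The antipode axiom gives
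\begin{align}
(ab)\ad h&=(a\ad h_{(1)})(b\ad h_{(2)}),\label{eq:leibniz}\\
ah&=h_{(1)}(a\ad h_{(2)}).\label{eq:move}
\end{align}
We map $U$ to $U\otimes A$ through $\Delta$. Since $S$ reverses the comultiplication, we have
\begin{equation}\label{eq:tensor}
(1\otimes a)\ad h=S(h_{(2)})h_{(3)}\otimes S(h_{(1)})\,a\,h_{(4)}=1\otimes(a\ad h).
\end{equation}

\begin{lemma}\label{lem:relations}
An element $\ell\in A$ satisfies \eqref{eq:m1}--\eqref{eq:m3} if and only if
\begin{gather}
\ell\ad k_i=\ell\quad(i\geq1),\qquad \ell\ad e_i=\ell\ad f_i=0\quad(i\geq2),\qquad \ell\ad e_1^2=\ell\ad f_1^2=0,\label{eq:linear}\\
\ell^2=\ell,\qquad \ell\,(\ell\ad e_1)=0,\qquad(\ell\ad f_1)\,\ell=0.\label{eq:quadratic}
\end{gather}
\end{lemma}

\begin{proof}
Both sets of conditions require that $\ell$ commute with the $k_i$. Granting this, \eqref{eq:ad} gives $\ell\ad e_i=\ell e_i-e_i\ell$ and $\ell\ad f_i=k_i(\ell f_i-f_i\ell)$, which accounts for \eqref{eq:m1} and \eqref{eq:m2}. Applying \eqref{eq:ad} again gives
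\[
\ell\ad e_1^2=\ell e_1^2-(1+v^{-2})e_1\ell e_1+v^{-2}e_1^2\ell,\qquad
\ell\ad f_1^2=k_1^2\bigl(\ell f_1^2-(1+v^2)f_1\ell f_1+v^2f_1^2\ell\bigr),
\]
and these vanish exactly when \eqref{eq:m3} holds.
\end{proof}

By \eqref{eq:tensor}, the conditions \eqref{eq:linear} and \eqref{eq:quadratic} pass from $\ell$ to $1\otimes\ell$. Hence there is an algebra map
\[
\rho:MU(n)\to U\otimes MU(n),\qquad\rho(h)=\Delta(h)\quad(h\in U),\qquad\rho(\ell)=1\otimes\ell.
\]
This is the comodule map of \cite[Proposition 2.7]{GR}.

\subsection{Representations of $MU(n)$}
Let $W$ have a basis $u_I$ indexed by the subsets $I\subseteq[n]$, and let $W_r$ be the span of the $u_I$ with $|I|=r$. Let $p_i$ be the operator that fixes $u_I$ if $i\in I$ and kills it otherwise. The standard action of $U$ on the quantum exterior power $W_r$ is given by $k_i=v^{p_i-p_{i+1}}$ and
\[
e_iu_I=\begin{cases}u_{(I\cup\{i\})\sm\{i+1\}}&\text{if }i\notin I,\ i+1\in I,\\0&\text{otherwise,}\end{cases}\qquad
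f_iu_I=\begin{cases}u_{(I\cup\{i+1\})\sm\{i\}}&\text{if }i\in I,\ i+1\notin I,\\0&\text{otherwise.}\end{cases}
\]
Following \cite[Lemma 2.16]{GR}, let $\ell$ act as $1-p_1$. This is an idempotent satisfying \eqref{eq:m2}. Every term of the remaining relations is zero, because $e_1^2=f_1^2=\ell e_1=f_1\ell=0$ on $W$. We obtain an algebra map
\[
\pi:MU(n)\to B:=\prod_{r=0}^n\End(W_r).
\]

\begin{definition}
For a $U$-module $X$, we let $MU(n)$ act on $X\otimes W_r$ through $\rho$. For $\lambda$ dominant and $0\leq r\leq n$, we put $L_{\lambda,r}=L_\lambda\otimes W_r$.
\end{definition}

\section{Structure of the algebra $MU(n)$}\label{sec:structure}

\subsection{The isomorphism}
This section proves the following theorem.

\begin{theorem}\label{thm:iso}
The algebra map
\[
\Psi=(\id\otimes\pi)\circ\rho:\ MU(n)\longrightarrow U\otimes B=\prod_{r=0}^nU\otimes\End(W_r)
\]
is an isomorphism.
\end{theorem}

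Let $C\subseteq MU(n)$ be the unital subalgebra generated by the elements $\ell\ad h$, for $h\in U$. It is stable under $\ad$ by \eqref{eq:leibniz}.

\begin{lemma}\label{lem:C}
\begin{enumerate}
\item The multiplication map $U\otimes C\to MU(n)$ is surjective.
\item We have $\rho(c)=1\otimes c$ for all $c\in C$.
\item We have $\pi(C)=B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:move} we have $CU\subseteq UC$. So $UC$ is a subalgebra, and it contains $U$ and $\ell$.

(2) By \eqref{eq:tensor}, the generators of $C$ satisfy $\rho(\ell\ad h)=(1\otimes\ell)\ad h=1\otimes(\ell\ad h)$.

(3) The subalgebra $\pi(C)$ is stable under $\ad$ and contains $p_1=1-\pi(\ell)$. As operators on $W$,
\[
p_i\ad e_i=e_i,\qquad p_i\ad f_i=-v^{-1}f_i,\qquad p_{i+1}=p_i-e_if_i+f_ie_i.
\]
By induction on $i$, it follows that $\pi(C)$ contains all the operators $p_i,e_i,f_i$. In particular it contains the projection $\prod_{i\in I}p_i\prod_{i\notin I}(1-p_i)$ onto each line $Ku_I$. Whenever $|I|=|J|$, some monomial in the $e_i$ and $f_i$ takes $u_I$ to $u_J$. Thus $\pi(C)$ contains all the matrix units of $B$.
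\end{proof}

The only other ingredient is the following bound, which we prove in Section~\ref{sec:bound}.

\begin{proposition}\label{prop:bound}
We have $\dim C\leq\sum_{r=0}^n\binom nr^2=\dim B$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
By Lemma~\ref{lem:C}(3) and Proposition~\ref{prop:bound}, the map $\pi$ restricts to a bijection $C\to B$. Identify $C$ with $B$ in this way. By Lemma~\ref{lem:C}(2), the composite
\[
U\otimes C\xrightarrow{\ \text{mult}\ }MU(n)\xrightarrow{\ \Psi\ }U\otimes B
\]
becomes $h\otimes b\mapsto h_{(1)}\otimes\pi(h_{(2)})b$. This is bijective, with inverse $h\otimes b\mapsto h_{(1)}\otimes\pi(S(h_{(2)}))b$. The first arrow is surjective by Lemma~\ref{lem:C}(1), so both arrows are bijective.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bound}}\label{sec:bound}
Let $w$ be a word of length $|w|$ in the $e_i$ and $f_i$. Each $\ad k_i$ multiplies $\ell\ad w$ by a power of $v$, so the elements $\ell\ad w$ span $\ell\ad U$. We filter $C$ by the subspaces
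\[
C_m=\operatorname{span}\Bigl\{(\ell\ad w_1)\cdots(\ell\ad w_d)\ :\ d\geq0,\ \textstyle\sum_{s}(|w_s|+1)\leq m\Bigr\},
\]
with $C_{-1}=0$. The associated graded algebra $G=\bigoplus_{m\geq0}C_m/C_{m-1}$ has the same dimension as $C$.

By \eqref{eq:leibniz}, the operators $\ad k_t^{\pm1}$ preserve $C_m$, while $\ad e_t$ and $\ad f_t$ map $C_m$ into $C_{m+1}$. They therefore induce operators on $G$, which we write on the left: $T_t^{\pm1}$ of degree $0$, and $E_t,F_t$ of degree $1$. These have the following properties.
\begin{itemize}
\item The $E_t$ satisfy the Serre relations \eqref{eq:serre}, and so do the $F_t$. Indeed, those relations are homogeneous and are unchanged when words are reversed.
\item Every $E_s$ commutes with every $F_t$. Indeed, their commutator has degree $2$, whereas $\ad(e_sf_t-f_te_s)$ preserves each $C_m$ by \eqref{eq:U}.
\item By \eqref{eq:leibniz}, for $g,g'\in G$ we have
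\begin{equation}\label{eq:skew}
E_t(gg')=g\,E_t(g')+E_t(g)\,T_t(g'),\qquad F_t(gg')=T_t^{-1}(g)\,F_t(g')+F_t(g)\,g'.
\end{equation}
\end{itemize}
Let $x\in C_1/C_0$ be the class of $\ell$, and define
\[
x_{ij}=F_{i-1}\cdots F_1\,E_{j-1}\cdots E_1\,x\qquad(1\leq i,j\leq n).
\]
The element $x_{ij}$ has degree $i+j-1$, and each $T_t$ multiplies it by a power of $v$.

\begin{lemma}\label{lem:generators}
We have $E_tx_{ij}=\delta_{tj}\,x_{i,j+1}$ and $F_tx_{ij}=\delta_{ti}\,x_{i+1,j}$ for $1\leq t\leq n-1$. Consequently the $x_{ij}$ generate the algebra $G$.
\end{lemma}

\begin{proof}
This is the usual calculation for the vector representation; compare \cite[Lemma 2.9]{GR}. The $E$'s commute with the $F$'s, and both families satisfy the same relations \eqref{eq:serre} and \eqref{eq:linear}. So it suffices to show that $E_tx_{1j}=0$ for $t\neq j$.

We use induction on $j$. The case $j=1$ and the case $(j,t)=(2,1)$ are given by \eqref{eq:linear}. If $j\geq2$ and $t\notin\{j-2,j-1,j\}$, then $E_tx_{1j}=E_{j-1}E_tx_{1,j-1}=0$. For the two remaining values of $t$, let $j\geq3$ and put $P=E_{j-2}$, $Q=E_{j-1}$ and $g=x_{1,j-2}$. Then $x_{1j}=QPg$, and $Qg=P^2g=0$ by induction. The Serre relations give
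\[
Qx_{1j}=\bigl((v+v^{-1})QPQ-PQ^2\bigr)g=0,\qquad(v+v^{-1})Px_{1j}=(P^2Q+QP^2)g=0.
\]

By its definition, $G$ is generated by the elements obtained from $x$ by applying $E$'s and $F$'s. We have just shown that each of these is zero or one of the $x_{ij}$.
\end{proof}

Write $g\sim g'$ if $g=cg'$ for some nonzero $c\in K$.

\begin{lemma}\label{lem:alternating}
For all $i,i',j,j'\in[n]$, the following relations hold in $G$:
\begin{enumerate}
\item $x_{ij}\,x_{ij'}=0$ \ and \ $x_{ij}\,x_{i'j'}\sim x_{i'j}\,x_{ij'}$;
\item $x_{ij}\,x_{i'j}=0$ \ and \ $x_{ij}\,x_{i'j'}\sim x_{ij'}\,x_{i'j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We begin with the first row. The element $x_{1j}$ is the class of $y_j=\ell\ad(e_1\cdots e_{j-1})\in C_j$. Here $y_1=\ell$, and $y_2=-(1-\ell)e_1\ell$ by \eqref{eq:m1}. For $t\geq2$ the operator $\ad e_t$ preserves $(1-\ell)MU(n)\ell$, because $\ell$ commutes with $e_t$ and $k_t$. Hence $y_j\in(1-\ell)MU(n)\ell$ for all $j\geq2$, and so
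\[
y_jy_{j'}=\delta_{j',1}\,y_j\in C_{j+j'-1}\qquad(j,j'\geq1).
\]
This says that $x_{1j}x_{1j'}=0$.

Now suppose that $x_{ij}x_{ij'}=0$ for some $i<n$. Let $c$ be the power of $v$ by which $T_i^{-1}$ multiplies $x_{ij}$, so that it multiplies $x_{i+1,j}$ by $cv^{-2}$. Applying $F_i$, and using \eqref{eq:skew} and Lemma~\ref{lem:generators}, we get
\begin{equation}\label{eq:swap}
c\,x_{ij}\,x_{i+1,j'}+x_{i+1,j}\,x_{ij'}=0.
\end{equation}
Applying $F_i$ once more gives $c(1+v^{-2})\,x_{i+1,j}\,x_{i+1,j'}=0$. By induction, the first relation holds for all $i$, and \eqref{eq:swap} holds for all $i<n$.

For the second relation we may assume that $i<i'$. Apply $F_{i+1},\dots,F_{i'-1}$ in turn to \eqref{eq:swap}. These operators kill $x_{ij}$ and $x_{ij'}$. So their only effect is to raise the index $i+1$ to $i'$ and to multiply $c$ by a power of $v$, which gives the relation.

(2) The element $x_{i1}$ is the class of $z_i=\ell\ad(f_1\cdots f_{i-1})\in C_i$. Since $z_2=k_1\ell f_1(1-\ell)$, we find as before that $z_i\in\ell MU(n)(1-\ell)$ for $i\geq2$. Hence $z_iz_{i'}=\delta_{i,1}z_{i'}$, and so $x_{i1}x_{i'1}=0$. Suppose that $x_{ij}x_{i'j}=0$ with $j<n$, and let $c$ be the power of $v$ by which $T_j$ multiplies $x_{i'j}$. Applying $E_j$ once and twice gives
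\[
x_{ij}\,x_{i',j+1}+c\,x_{i,j+1}\,x_{i'j}=0,\qquad c(1+v^{-2})\,x_{i,j+1}\,x_{i',j+1}=0.
\]
The right-hand equation proves the first relation by induction. Applying $E_{j+1},\dots,E_{j'-1}$ to the left-hand one proves the second.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
By Lemma~\ref{lem:generators}, the monomials $x_{i_1j_1}\cdots x_{i_rj_r}$, for $r\geq0$, span $G$. By Lemma~\ref{lem:alternating} we can sort the row indices of such a monomial, and separately its column indices, at the cost of a nonzero scalar. The result is zero if a row index or a column index is repeated. So $G$ is spanned by the monomials with $i_1<\dots<i_r$ and $j_1<\dots<j_r$, and there are $\sum_{r=0}^n\binom nr^2$ of these.
\end{proof}

\begin{remark}\label{rem:roots}
The proof of Theorem~\ref{thm:iso} uses only that $v$, $v-v^{-1}$ and $v+v^{-1}$ are invertible. Hence that theorem, and Corollary~\ref{cor:morita} below, hold for the algebras with the same presentations over any field, for any nonzero $v$ with $v^4\neq1$.
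\end{remark}

\section{Classification of finite dimensional representations}\label{sec:class}

The algebra $U\otimes\End(W_r)$ is a matrix algebra over $U$, so $X\mapsto X\otimes W_r$ is an equivalence from $U$-modules to $U\otimes\End(W_r)$-modules. A module over a finite product of algebras is the same as a module over each factor. Theorem~\ref{thm:iso} therefore gives:

\begin{corollary}\label{cor:morita}
The functor
\[
(X_0,\dots,X_n)\longmapsto\bigoplus_{r=0}^nX_r\otimes W_r
\]
is an equivalence from the category of $(n+1)$-tuples of $U$-modules to the category of all $MU(n)$-modules.
\end{corollary}

\begin{theorem}[Goyal--Rosso]\label{thm:main}
Every finite dimensional $MU(n)$-module is semisimple. The modules $L\otimes W_r$, where $L$ is a finite dimensional simple $U$-module and $0\leq r\leq n$, form a complete list without repetitions of the finite dimensional simple $MU(n)$-modules. Those of type $\mathbf 1$ are the $L_{\lambda,r}$, with $\lambda$ dominant and $0\leq r\leq n$.
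\end{theorem}

\begin{proof}
The module $\bigoplus_rX_r\otimes W_r$ is finite dimensional if and only if every $X_r$ is. It is of type $\mathbf 1$ if and only if every $X_r$ is, because $k_i$ acts by $k_i\otimes k_i$ and the $u_I$ are weight vectors. A tuple $(X_0,\dots,X_n)$ is simple exactly when one entry is simple and the others are zero. All the assertions now follow from Corollary~\ref{cor:morita} and Theorem~\ref{thm:classical}.
\end{proof}

\subsection{Depth}
In \cite[Theorem 5.1]{GR}, the index $r$ of a simple module is also described intrinsically. The \emph{depth} of a weight vector is the largest $r\leq n$ such that the vector is killed by $\ell f_1\cdots f_j$ for all $0\leq j<r$. The depth of a module is the largest depth of a nonzero weight vector in it.

Let $M=\bigoplus_sX_s\otimes W_s$. We write its elements as $m=\sum_Im_I\otimes u_I$ with $m_I\in X_{|I|}$, and call $\{I:m_I\neq0\}$ the \emph{support} of $m$. Let $M^j$ be the space of vectors supported on sets that contain $[j]$.

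\begin{lemma}\label{lem:depth}
For $0\leq r\leq n$, the space $M^r$ is the common kernel of the operators $\ell f_1\cdots f_j$ with $0\leq j<r$. In particular, $L_{\lambda,r}$ has depth $r$.
\end{lemma}

\begin{proof}
For $0\leq j<n$ and $m\in M^j$, we claim that
\begin{equation}\label{eq:depth}
\ell f_1\cdots f_j\,m=\sum_{I\not\ni j+1}(k_1\cdots k_j)^{-1}m_I\otimes u_{(I\cup\{j+1\})\sm\{1\}}.
\end{equation}
For $j=0$ this is the definition of the action of $\ell$. For $j\geq1$, apply the case $j-1$ to
\[
f_jm=\sum_If_jm_I\otimes u_I+\sum_{I\not\ni j+1}k_j^{-1}m_I\otimes u_{(I\cup\{j+1\})\sm\{j\}}\in M^{j-1}.
\]
The first sum contributes nothing, since its sets contain $j$, and the second gives \eqref{eq:depth}. So the kernel of $\ell f_1\cdots f_j$ on $M^j$ is $M^{j+1}$, which proves the first assertion. For $M=L_{\lambda,r}$ we have $M^r=L_\lambda\otimes u_{[r]}$, and $M^j=0$ for $j>r$.
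\end{proof}

Thus a finite dimensional simple module of type $\mathbf 1$ and depth $r$ is isomorphic to $L_{\lambda,r}$ for a unique dominant $\lambda$. This completes the proof of \cite[Theorems 5.1 and 5.3]{GR}.

\subsection{Verma modules}
We finish by deducing \cite[Theorem 4.4]{GR}, on which the original proof rests. It was not used above. Let $M_\lambda$ be the Verma module of $U$, with highest weight vector $x_\lambda$ of weight $\lambda$. Fix $0\leq r\leq n$ and put $\mu=\lambda+\omega_r$. Let $N_{\lambda,r}$ be the left ideal of $MU(n)$ generated by
\[
e_i,\quad k_i-v^{\mu_i-\mu_{i+1}}\quad(1\leq i<n),\qquad\ell f_1\cdots f_j\quad(0\leq j<r),
\]
together with $e_r\cdots e_1\ell f_1\cdots f_r-v^{\lambda_{r+1}-\lambda_1}$ when $r<n$.

\begin{proposition}\label{prop:verma}
There is an isomorphism $MU(n)/N_{\lambda,r}\to M_\lambda\otimes W_r$ that sends $1$ to $x_\lambda\otimes u_{[r]}$.
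\end{proposition}

\begin{proof}
By Corollary~\ref{cor:morita}, any module has the form $M=\bigoplus_sX_s\otimes W_s$, and $\Hom_{MU(n)}(M_\lambda\otimes W_r,M)=\Hom_U(M_\lambda,X_r)$. By Yoneda's lemma, it is enough to show that the vectors of $M$ killed by $N_{\lambda,r}$ are exactly the $\xi\otimes u_{[r]}$, where $\xi\in X_r$ has weight $\lambda$ and is killed by all the $e_i$. Such vectors are killed by $N_{\lambda,r}$, by \eqref{eq:depth} and the equality $e_i(\xi\otimes u_I)=\xi\otimes e_iu_I$.

Conversely, suppose that $N_{\lambda,r}m=0$. It suffices to show that $m=\xi\otimes u_{[r]}$ for some $\xi$, since the generators $e_i$ and $k_i-v^{\mu_i-\mu_{i+1}}$ then impose the stated conditions on $\xi$. Lemma~\ref{lem:depth} gives $m\in M^r$, which settles the case $r=n$. Let $r<n$. By \eqref{eq:depth}, the vector $\ell f_1\cdots f_rm$ is supported on sets that meet $[r+1]$ in exactly $r$ elements. The operators $e_1,\dots,e_r$ preserve this property, so the last generator of $N_{\lambda,r}$ shows that $m$ has it too. Hence $I\cap[r+1]=[r]$ for every $I$ in the support of $m$.

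Let $s$ be the size of a set in the support, and choose $I$ of that size in the support with the smallest sum of elements. If $i\notin I$ and $i+1\in I$ for some $i\geq1$, then the coefficient of $e_iu_I$ in $e_im$ is $m_I\neq0$, a contradiction. So $I=[s]$, which forces $s=r$. Thus the support of $m$ contains no set other than $[r]$.
\end{proof}

\end{document}
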